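# The minimax rate for kernel approximation of the Koopman operator from one trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Philipp, Schaller, Worthmann, Peitz and Nüske bounded the error of truncated kernel EDMD on a stationary trajectory, assuming only that 1 is an isolated simple eigenvalue of the Koopman operator. For bounded kernels, we prove an error bound for the same estimator under the same dynamical assumption. It has exponential tails and needs no gaps between Mercer eigenvalues, and the relaxation time τ enters only through a sample-size condition. A matching lower bound determines the minimax rate up to constants, jointly in the sample size, τ and the confidence level. The main tool is a dimension-free operator Bernstein inequality for Markov chains that may be nonreversible and periodic.

## 1. Setting and previous results

Let $(X_t)_{t\ge0}$ be a stationary Markov chain on a standard Borel space $\mathcal X$, with transition kernel $P$ and invariant law $\mu$. An SDE sampled at a fixed lag is an example. The Koopman operator on $L^2=L^2(\mu)$ is $Kf(x)=\int f(y)P(x,dy)$. Our only ergodicity assumption is that, for some $\tau\ge1$,

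$$\|f\|_{L^2}\le\tau\|(I-K)f\|_{L^2}\quad\text{whenever }\textstyle\int f\,d\mu=0.\tag{G}$$

The hypothesis of [1] is that $I-K_0$ is invertible, where $K_0$ is the restriction of $K$ to mean-zero functions. It gives (G) for every $\tau\ge\|(I-K_0)^{-1}\|$. The best value of $1/\tau$ is called the singular-value gap or iterated Poincaré gap [9, 10]. Condition (G) does not imply mixing.

Let $H$ be a separable RKHS with measurable kernel $k$ and feature map $\Phi$. We assume $k(x,x)\le\kappa^2$, except in Theorem 3(a). Let $S:H\to L^2$ be the inclusion, and write $(u\otimes v)\psi=\langle v,\psi\rangle u$. Put

$$C=S^*S,\quad C_+=S^*KS,\quad \hat C=\frac1m\sum_{t<m}\Phi(X_t)\otimes\Phi(X_t),\quad \hat C_+=\frac1m\sum_{t<m}\Phi(X_t)\otimes\Phi(X_{t+1}).$$

Let $\lambda_j$ and $\hat\lambda_j$ be the eigenvalues of $C$ and $\hat C$ in decreasing order, with $\lambda_0=\hat\lambda_0=\infty$. Let $\hat f_j$ be corresponding orthonormal eigenvectors of $\hat C$. The estimator of [1] is

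$$\hat K_N=\hat C_N^\dagger\hat C_+,\qquad \hat C_N^\dagger=\sum_{j\le N}\hat\lambda_j^{-1}\hat f_j\otimes\hat f_j .$$

Its population version is $K_N=\mathsf P_NKS$, where $\mathsf P_N$ is the orthogonal projection in $L^2$ onto the first $N$ Mercer functions. For an operator $G$ on $H$, set $\operatorname{err}(G)=\|KS-SG\|_{H\to L^2}$. Finally, put $C_\lambda=C+\lambda I$, $\hat C_\lambda=\hat C+\lambda I$, and

$$\mathcal N(\lambda)=\operatorname{tr}CC_\lambda^{-1},\qquad \mathcal N_\infty(\lambda)=\operatorname*{ess\,sup}_x\|C_\lambda^{-1/2}\Phi(x)\|^2 .$$

Then $\mathcal N(\lambda)\le\mathcal N_\infty(\lambda)\le\kappa^2/\lambda$.

**The bound of [1].** Assume that the $\lambda_j$ are simple, and let $\delta_N=\min_{j\le N}(\lambda_j-\lambda_{j+1})/2$. If $\hat C$ and $\hat C_+$ have Hilbert–Schmidt errors at most $\varepsilon<\delta_N$, then [1, Theorem 4.1] gives

$$\|K_N-S\hat K_N\|\le\Big[\lambda_N^{-1/2}+\frac{N+1}{\delta_N\lambda_N}(1+\operatorname{tr}C)\sqrt{\operatorname{tr}C}\Big]\varepsilon.\tag{1}$$

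If $KH\subset H$, the full error exceeds this by at most $\|K\|_{H\to H}\sqrt{\lambda_{N+1}}$. Chebyshev's inequality and the refined variance estimate of [2] allow $\varepsilon\asymp\sqrt{\tau/(m\delta)}$ at confidence $1-\delta$. For $\lambda_j=j^{-1/\beta}$, optimizing over $N$ gives the rate $(\tau/(m\delta))^{1/(10+8\beta)}$.

**Other learning bounds.**

- For i.i.d. pairs, Kostic, Lounici, Novelli and Pontil [3, Theorem 2] bound the error of a ridge-stabilized $\hat K_N$ by $\sqrt{\lambda_{N+1}}+c\,m^{-\alpha/(2\alpha+2\beta)}\log(1/\delta)$. Here $\alpha,\beta$ are as in Theorem 2 below. They require $\lambda_N>\lambda_{N+1}$ and $m$ large in terms of this gap, and they show that the exponent is minimax. Optimal Hilbert–Schmidt rates for i.i.d. data are in [4].
- Trajectories are treated under β-mixing in [5], by blocking, which replaces $m$ by the number of blocks. They are treated under uniform geometric ergodicity in [6].
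- Ziemann and Tu [7] show that in realizable least squares, dependence can affect only a burn-in time. They assume mixing and trajectory hypercontractivity.

**Concentration.** Under (G), Huang and Li [10] proved a scalar Bernstein-type inequality, and reported that their attempts to extend it to matrices had failed. Zhu [11] obtained the classical scalar Bernstein form. The matrix inequalities in [12, 13, 14] need an absolute spectral gap and depend on the dimension. Those in [15] need geometric ergodicity.

## 2. Results

**Theorem 1 (oracle inequality).** Let $\lambda>0$, $\delta\in(0,1)$ and $B\ge\max\{1,\mathcal N_\infty(\lambda)\}$. Assume (G) and

$$m\ge2^{12}\,\tau B\log(32B/\delta).\tag{2}$$

Fix any bounded operator $G$ on $H$, and put

$$a=\operatorname{err}(G),\qquad b=\operatorname*{ess\,sup}_x\sup_{\|\psi\|\le1}|K\psi(x)-G\psi(x)|.$$

Then, with probability at least $1-\delta$,

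$$\operatorname{err}(\hat K_N)\le4a+\frac{3b}{\sqrt B}+4\lambda\|C_\lambda^{-1/2}G\|+15\kappa\sqrt{\frac{\mathcal N(\lambda)+2\log(8/\delta)}m}.$$

This holds for every $N$ with $\lambda_{N+1}\le\lambda\le\lambda_N$, and also for the data-driven rank $\hat N_\lambda=\#\{j\ge1:\hat\lambda_j\ge\lambda\}$.

If $KH\subset H$, take $G=K|_H$ and $\lambda=\lambda_{N+1}>0$. Under (2), we obtain

$$\operatorname{err}(\hat K_N)\le4\|K\|_{H\to H}\sqrt{\lambda_{N+1}}+15\kappa\sqrt{\frac{\mathcal N(\lambda_{N+1})+2\log(8/\delta)}m}.$$

Neither $\tau$ nor any eigenvalue gap appears on the right.

Invariance is not required. For $\lambda\le\kappa^2$ we may take $B=\kappa^2/\lambda$. Since $b\le\kappa(1+\|G\|)$, the first three terms in Theorem 1 then sum to at most $4\operatorname{err}(G)+\sqrt\lambda(3+7\|G\|)$.

For the minimax statement, fix $\alpha\in[1,2]$, $\beta\in(0,1)$, $\gamma\in[\beta,1]$ and $c_*\ge1$. Let $\mathcal P(\tau)$ be the class of models $(\mathcal X,k,P,\mu)$ that satisfy (G), $\kappa^2\le c_*$, and

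$$\mathcal N(\lambda)\le c_*\lambda^{-\beta},\qquad\mathcal N_\infty(\lambda)\le c_*\lambda^{-\gamma}\qquad(0<\lambda\le1),$$

$$KS=SC^{(\alpha-1)/2}U\quad\text{for some operator $U$ on $H$ with }\|U\|\le c_*.$$

These are the usual capacity, embedding and source conditions [3, 8]. The case $\alpha=1$ is Koopman invariance of $H$. The case $\gamma=1$ adds nothing to boundedness of the kernel.

**Theorem 2 (minimax rate).** For $m\ge\tau\ge2$ and $0<\delta\le1/16$, put

$$\rho=\min\Big\{1,\ \ m^{-\frac\alpha{2(\alpha+\beta)}}+\sqrt{\frac{\log(1/\delta)}m}+\Big(\frac\tau m\log\frac m{\tau\delta}\Big)^{\frac\alpha{2\gamma}}\Big\}.$$

There are constants $c,c'>0$, depending only on $\alpha,\beta,\gamma,c_*$, with the following properties.

(a) For a threshold $\lambda$ depending only on these parameters and on $m,\tau,\delta$, every model in $\mathcal P(\tau)$ satisfies $\Pr(\operatorname{err}(\hat K_{\hat N_\lambda})>c\rho)\le\delta$.

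(b) Suppose $c_*$ exceeds a constant depending on $\beta,\gamma$. Then there is a fixed triple $(\mathcal X,k,\mu)$ such that, for every estimator $\hat T:H\to L^2$ based on $X_0,\dots,X_m$, some reversible model in $\mathcal P(\tau)$ with this triple satisfies $\Pr(\|KS-\hat T\|\ge c'\rho)>\delta$.

At fixed confidence, one trajectory therefore attains the i.i.d. rate over this class **if and only if** $\tau\lesssim m^{1-\gamma/(\alpha+\beta)}/\log m$.

For example, let $H$ be an invariant Sobolev space $H^s(\mathbb T^d)$ with $s>d/2$, and let $\mu$ have a density bounded above and below. Then $\beta=\gamma=d/(2s)$, and at fixed confidence the upper bound has order $m^{-s/(2s+d)}+(\frac\tau m\log\frac{em}{\tau})^{s/d}$.

The next result improves (1) itself, with no invariance assumption.

**Theorem 3 (truncated operator).** Suppose $g=(\lambda_N-\lambda_{N+1})/\lambda_N>0$.

(a) Assume only $\int k(x,x)\,d\mu<\infty$. If $\|\hat C-C\|$ and $\|\hat C_+-C_+\|$ are at most $\varepsilon\le(\lambda_N-\lambda_{N+1})/8$, then

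$$\|K_N-S\hat K_N\|\le\frac{15\sqrt{\lambda_1}}{\lambda_N-\lambda_{N+1}}\,\varepsilon.$$

(b) Assume (G) and $k(x,x)\le\kappa^2$. Let $B=\max\{1,\mathcal N_\infty(\lambda_N)\}$ and $\chi=\tau B\log(16B/\delta)/m$. If $\chi\le2^{-16}g^2$, then with probability at least $1-\delta$,

$$\|K_N-S\hat K_N\|\le500\,\kappa\sqrt\chi/g.$$

Up to constants, part (a) removes the factor $(N+1)/\lambda_N$ from (1). For $\lambda_j=j^{-1/\beta}$ and uniformly bounded Mercer functions, part (b) replaces $N^{2+2/\beta}\delta^{-1/2}$ by $N^{3/2}\sqrt{\log(2N/\delta)}$.

**Theorem 4 (operator Bernstein inequality).** Assume (G). Let $F$ be a measurable map from $\mathcal X$ to the self-adjoint Hilbert–Schmidt operators on a separable Hilbert space, with $\|F\|\le M$ a.e. and $\int F\,d\mu=0$. Suppose $V=\int F^2d\mu$ satisfies $\|V\|\le\sigma^2$ and $\operatorname{tr}V\le r\sigma^2$, where $0<\sigma\le M$ and $r\ge1$. Put $L=\log(8r/\delta)$. Then, with probability at least $1-\delta$,

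$$\Big\|\frac1m\sum_{t<m}F(X_t)\Big\|\le15\sigma\sqrt{\frac{\tau L}m}+50M\frac{\tau L}m.$$

Up to constants, this is Minsker's inequality for independent operators [16] with $m$ replaced by $m/\tau$. It supplies the matrix extension sought in [10].

**Novelty and scope.** The exponent in the first term of $\rho$ is known for i.i.d. data. To my knowledge, the following are new: attaining it under (G) alone, the sharp dependence on $\tau$ and $\delta$ including the logarithm, and Theorems 3 and 4. Our exponential bounds need a bounded kernel, whereas [1] needs only $k(x,x)\in L^2$. The lower bound is for the class $\mathcal P(\tau)$, in which $H$ need not be dense in $L^2$. We do not claim it for the subclass of diffusions.

## 3. Proof of Theorem 4

Compressing $F$ to the span of the first $d$ basis vectors preserves the hypotheses. The norms of the compressed sums increase to the norm of the full sum. We may therefore assume that $F$ is a $d\times d$ matrix.

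We use an inequality of Sutter, Berta and Tomamichel [17, Corollary 3.3, with Schatten index tending to infinity]. For Hermitian matrices $H_1,\dots,H_n$,

$$\log\big\|e^{\sum_tH_t}\big\|\le\int_{\mathbb R}\log\Big\|\prod_te^{(1+iy)H_t}\Big\|\,\nu(dy),\qquad\nu(dy)=\frac{\pi\,dy}{2(1+\cosh\pi y)}.\tag{3}$$

Here $\nu$ is a logistic probability law, with $\int y^2\,d\nu=1/3$. Garg, Lee, Song and Srivastava [12] introduced such inequalities to Markov-chain concentration. Song used the full-line form for a Hoeffding bound (see [14, §3]).

### Step 1: chains with an absolute gap

Let $(Y_t)_{t\ge1}$ be a stationary chain with invariant law $\mu$, whose transition operator $R$ has norm at most $1/3$ on mean-zero functions. We claim that

$$\mathbb E\exp\Big(\theta\Big\|\sum_{t=1}^nF(Y_t)\Big\|\Big)\le4r\,e^{2n\theta^2\sigma^2}\qquad\Big(n\ge0,\ 0<\theta\le\frac1{5M}\Big).\tag{4}$$

Fix $y\in\mathbb R$. Put

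$$w=(1+iy)\theta/2,\qquad W_y=e^{wF(Y_1)}\cdots e^{wF(Y_n)},\qquad A_n=\mathbb EW_yW_y^*,\qquad A_0=I.$$

We work in $L^2(\mu;\mathbb C^{d\times d})$ with the Hilbert–Schmidt inner product. Let $\Pi$ be the projection onto constant functions, and let $R$ act entrywise. Then $R_0=R-\Pi$ satisfies $\|R_0\|\le1/3$ and $R_0\Pi=\Pi R_0=0$. Define

$$\mathcal GA=wFA+\bar wAF,\qquad\mathcal T=e^{\mathcal G},\qquad\mathcal D=\mathcal T-\mathrm{Id}.$$

Thus $\mathcal TA=e^{wF}Ae^{\bar wF}$. For $0\le s\le1$ we have $\|e^{s\mathcal G}\|\le h:=e^{1/5}$, uniformly in $y$.

The Markov property gives $A_n=\Pi\mathcal T(R\mathcal T)^{n-1}I$. Expand each $R$ as $\Pi+R_0$, and group the terms by the first of these factors that equals $\Pi$. This gives $A_n=\sum_{l=1}^n\Pi\mathcal T(R_0\mathcal T)^{l-1}A_{n-l}$. Hence

$$A_n-A_{n-1}=\Pi\mathcal DA_{n-1}+\sum_{l=2}^n\Pi\mathcal DR_0(\mathcal TR_0)^{l-2}\mathcal DA_{n-l}.\tag{5}$$

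For a constant Hermitian matrix $A$, write $[A]=\|V^{1/2}A\|_{HS}$. Both $\|\mathcal GA\|$ and $\|\mathcal G^*A\|$ are at most $2|w|[A]$. Since $\mathcal D=\int_0^1e^{s\mathcal G}\mathcal G\,ds$, both $\|\mathcal DA\|$ and $\|\mathcal D^*A\|$ are at most $2h|w|[A]$.

Moreover, $\Pi\mathcal GA=0$. So for every constant Hermitian $A'$, Taylor's formula gives

$$|\langle A',\mathcal DA\rangle|=\Big|\int_0^1(1-s)\langle\mathcal G^*A',e^{s\mathcal G}\mathcal GA\rangle\,ds\Big|\le2h|w|^2[A'][A].$$

Put $a_n=\max_{l\le n}[A_l]$ and $c_y=6|w|^2=\frac32\theta^2(1+y^2)$. Summing the geometric series in (5), we get

$$|\langle A',A_n-A_{n-1}\rangle|\le4|w|^2\Big(\frac h2+\frac{h^2}{3-h}\Big)[A']\,a_{n-1}\le c_y[A']\,a_{n-1}.\tag{6}$$

First take $A'=A_n-A_{n-1}$. Since $[A']\le\sigma\|A'\|_{HS}$, we obtain $[A_n-A_{n-1}]\le c_y\sigma^2a_{n-1}$. As $a_0=[I]\le\sigma\sqrt r$, it follows that $a_n\le\sigma\sqrt r(1+c_y\sigma^2)^n$.

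Next take $A'=I$ in (6) and sum over $n$. This gives

$$\operatorname{tr}A_n-d\le r\big(e^{nc_y\sigma^2}-1\big).$$

To remove the dimension, use $\phi(x)=x-1-\log x\ge\max\{0,x/2-1\}$. The variable $\log\det W_yW_y^*=\theta\sum_t\operatorname{tr}F(Y_t)$ has mean zero. Therefore

$$\tfrac12\mathbb E\|W_y\|^2-1\le\mathbb E\operatorname{tr}\phi(W_yW_y^*)=\operatorname{tr}A_n-d.$$

Since $r\ge1$, we conclude that $\mathbb E\|W_y\|^2\le2re^{nc_y\sigma^2}$.

Now apply (3) with $H_t=\theta F(Y_t)/2$. Jensen's inequality in $y$, applied to $\|W_y\|^2/\mathbb E\|W_y\|^2$, gives the second inequality below:

$$\mathbb Ee^{\theta\lambda_{\max}(\sum_tF(Y_t))}\le\mathbb E\exp\int\log\|W_y\|^2d\nu\le\exp\int\log\mathbb E\|W_y\|^2d\nu\le2re^{2n\theta^2\sigma^2}.$$

Adding the same bound for $-F$ proves (4).

### Step 2: random thinning

Put $p=1/(4\tau)$, and consider the resolvent kernel

$$R=\sum_{l\ge1}p(1-p)^{l-1}K^l=pK(I-(1-p)K)^{-1}.$$

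For mean-zero $f$, (G) gives $\|(I-(1-p)K)f\|\ge(1/\tau-p)\|f\|=3p\|f\|$. Hence $R$ satisfies the hypothesis of Step 1.

Fix $0<\theta\le1/(5M)$, and put $v=2\theta^2\sigma^2\le2/25$. Give the times $t\ge0$ i.i.d. labels, independent of the chain:

- *skip*, with probability $1-p$;
- *keep*, with probability $pe^{-2v}$;
- *stop*, with probability $q=p(1-e^{-2v})$.

Observed at the non-skipped times, $X$ is a stationary chain $Y$ with transition operator $R$. Let $J$ be the first time labelled *stop*, and let $n_*$ be the number of kept times before $J$. Then $n_*$ is independent of $Y$, and $\Pr(n_*=n)=(1-e^{-2v})e^{-2vn}$.

Write $T_{s,t}=\sum_{s\le l<t}F(X_l)$. Given $X$ and $J$, each time before $J$ is kept with probability $p'=pe^{-2v}/(1-q)\ge1/(5\tau)$. Consequently,

$$\mathbb E\Big[\sum_{l\le n_*}F(Y_l)\,\Big|\,X,J\Big]=p'T_{0,J}.$$

Jensen's inequality and (4) give

$$\mathbb Ee^{\theta p'\|T_{0,J}\|}\le4r\,\mathbb Ee^{vn_*}=4r(1+e^{-v})\le8r.$$

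We pass to a fixed length using stationary increments, a device also used by Zhu [11, Lemma 2.1]. The event $\{J\ge m\}$ is independent of $X$. By convexity of the exponential, its probability is $(1-q)^m\ge e^{-2vpm}$. Conditionally on this event, $T_{0,m}=T_{0,J}-T_{m,J}$, and $T_{m,J}$ has the unconditional law of $T_{0,J}$. Conditional Cauchy–Schwarz now gives

$$\mathbb Ee^{\theta\|T_{0,m}\|/(10\tau)}\le(8re^{2vpm})^{1/2}(8r)^{1/2}=8r\,e^{m\theta^2\sigma^2/(2\tau)}.$$

By Markov's inequality, $\|T_{0,m}\|\le10\tau L/\theta+5m\theta\sigma^2$ with probability at least $1-\delta$. The choice $\theta=\min\{1/(5M),\sqrt{2\tau L/(m\sigma^2)}\}$ proves the theorem. ∎

**Corollary 5.** Assume (G). Let $z$ be a measurable map from $\mathcal X$ to a separable Hilbert space, with $\|z\|^2\le B$ a.e., $B\ge1$, and $\Sigma=\int z\otimes z\,d\mu\preceq I$. If $\chi=\tau B\log(8B/\delta)/m\le2^{-12}$, then with probability at least $1-\delta$,

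$$\Big\|\frac1m\sum_{t<m}z(X_t)\otimes z(X_t)-\Sigma\Big\|\le16\sqrt\chi\le\frac14 .$$

*Proof.* For $F=z\otimes z-\Sigma$ we have $\|F\|\le B$, $V\preceq B\Sigma$ and $\operatorname{tr}\Sigma\le B$. Apply Theorem 4 with $M=\sigma^2=r=B$. ∎

## 4. The transition noise

Define

$$\bar\Phi(x)=\int\Phi(y)P(x,dy),\qquad\xi_t=\Phi(X_{t+1})-\bar\Phi(X_t),$$

$$\zeta=C_\lambda^{-1/2}\Phi,\qquad\zeta_t=\zeta(X_t),\qquad\mathcal M=\sum_{t<m}\zeta_t\otimes\xi_t.$$

The next lemma does not use (G). Its proof is the method of mixtures [18].

**Lemma 6.** For $D>0$, let $\mathcal E$ be the event that $\|\sum_{t<m}\zeta_t\otimes\zeta_t\|\le5m/4$ and $\sum_{t<m}\|\zeta_t\|^2\le5mD/4$. Then

$$\Pr\Big(\mathcal E\cap\big\{\|\mathcal M\|_{HS}^2>\tfrac{25}2\kappa^2m\,(D+2\log(1/\delta))\big\}\Big)\le\delta.$$

*Proof.* Write $\mathbb E_t$ for expectation given $X_0,\dots,X_t$. For a Hilbert–Schmidt operator $A$, put $d_t=\langle A,\zeta_t\otimes\xi_t\rangle=\langle A^*\zeta_t,\xi_t\rangle$. Then $\mathbb E_td_t=0$.

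The inequality $e^{x-x^2/2}\le1+x+x^2/2$ holds for all real $x$. It gives $\mathbb E_te^{d_t-d_t^2/2}\le e^{\mathbb E_td_t^2/2}$. Iterating, we obtain

$$\mathbb E\exp\big(\langle A,\mathcal M\rangle-\tfrac12\langle A,\mathcal WA\rangle\big)\le1,\tag{7}$$

where the positive operator $\mathcal W$ is defined by $\langle A,\mathcal WA\rangle=\sum_t(d_t^2+\mathbb E_td_t^2)$.

We have $\|\xi_t\|^2+\mathbb E_t\|\xi_t\|^2\le5\kappa^2$. So on $\mathcal E$, $\|\mathcal W\|\le u$ and $\operatorname{tr}\mathcal W\le uD$, where $u=25\kappa^2m/4$.

Fix a finite-dimensional space of Hilbert–Schmidt operators. Let $\mathcal M'$ be the projection of $\mathcal M$ onto it, and $\mathcal W'$ the compression of $\mathcal W$. Integrating (7) over $A\sim N(0,u^{-1}I)$ in this space gives

$$1\ge\mathbb E\Big[\det(I+\mathcal W'/u)^{-1/2}e^{\frac12\langle\mathcal M',(\mathcal W'+u)^{-1}\mathcal M'\rangle}\Big]\ge e^{-D/2}\,\mathbb E\big[\mathbf 1_{\mathcal E}\,e^{\|\mathcal M'\|_{HS}^2/(4u)}\big].$$

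Let the space increase to the whole space. Monotone convergence and Markov's inequality finish the proof. ∎

## 5. Upper bounds

### Proof of Theorem 1

Put $\varrho=\bar\Phi-G^*\Phi$, so that $\langle\varrho(x),\psi\rangle=K\psi(x)-G\psi(x)$. Then $\|\int\varrho\otimes\varrho\,d\mu\|=a^2$ and $\|\varrho\|\le b$ a.e. Let $s=\max\{a,b/\sqrt B\}$ and $D=\max\{1,\mathcal N(\lambda)\}$.

Apply Corollary 5 to the three maps $\zeta$, $\|\zeta\|/\sqrt D$ and $\varrho/s$, omitting the last if $s=0$. Then apply Lemma 6. Use failure probability $\delta/4$ each time. With probability at least $1-\delta$, we obtain

$$\tfrac34C_\lambda\preceq\hat C_\lambda\preceq\tfrac54C_\lambda,\qquad\Big\|\frac1m\sum_{t<m}\varrho(X_t)\otimes\varrho(X_t)\Big\|\le\tfrac54s^2,\tag{8}$$

$$\|\mathcal M\|^2\le\tfrac{25}2\kappa^2m\big(\mathcal N(\lambda)+2\log(8/\delta)\big).\tag{9}$$

By (8) and the min–max principle, each rank $N$ in the theorem satisfies $\hat\lambda_N\ge\lambda/2$ and $\hat\lambda_{N+1}\le3\lambda/2$. Let $\hat Q=\hat C_N^\dagger\hat C$, the projection onto the span of $\hat f_1,\dots,\hat f_N$. Since $C_\lambda\preceq\frac43\hat C_\lambda$,

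$$\|C_\lambda^{1/2}(I-\hat Q)\|\le2\sqrt\lambda,\qquad\|C_\lambda^{1/2}(\hat C_N^\dagger)^{1/2}\|\le2.\tag{10}$$

As in the i.i.d. theory of spectral regularization [4], these two estimates replace eigenvector perturbation.

Put $\Gamma=m^{-1}\sum_t\Phi(X_t)\otimes\varrho(X_t)$. The identity $\Phi(X_{t+1})=G^*\Phi(X_t)+\varrho(X_t)+\xi_t$ gives $\hat C_+=\hat CG+\Gamma+m^{-1}C_\lambda^{1/2}\mathcal M$. Therefore

$$KS-S\hat K_N=(KS-SG)+S(I-\hat Q)G-S\hat C_N^\dagger\Gamma-m^{-1}S\hat C_N^\dagger C_\lambda^{1/2}\mathcal M.$$

Cauchy–Schwarz and (8) give $|\langle f,\Gamma\psi\rangle|\le\sqrt{5/4}\,s\,\|\hat C^{1/2}f\|\|\psi\|$. Hence $\|(\hat C_N^\dagger)^{1/2}\Gamma\|\le\sqrt{5/4}\,s$.

Using $\|Sf\|\le\|C_\lambda^{1/2}f\|$ and (10), the four terms have norms at most

$$a,\qquad4\lambda\|C_\lambda^{-1/2}G\|,\qquad\sqrt5\,s,\qquad4\|\mathcal M\|/m,$$

respectively. Inserting (9) proves the theorem. ∎

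### Proof of Theorem 2(a)

Put $n=m/\tau$, $\Lambda=\log(n/\delta)>1$ and $B=n/(2^{12}\Lambda)$.

If $B<c_*$, then $\rho$ is bounded below by a constant. Take $\lambda>c_*$. The estimator is then zero, and its error is at most $\kappa$.

If $B\ge c_*$, take

$$\lambda=\max\{m^{-1/(\alpha+\beta)},\,(c_*/B)^{1/\gamma}\}\le1.$$

Then $\mathcal N_\infty(\lambda)\le B$, and (2) holds because $32B\le n$. For $G=C^{(\alpha-1)/2}U$ we have $a=0$, and $b=0$ by separability of $H$. Since $1\le\alpha\le2$, we also have $\lambda\|C_\lambda^{-1/2}G\|\le c_*\lambda^{\alpha/2}$. Finally, $\mathcal N(\lambda)/m\le c_*m^{-\alpha/(\alpha+\beta)}$.

Theorem 1 thus bounds the error by a constant times the sum of the three terms in $\rho$. In the present case each term is at most 1, so this sum is at most $3\rho$. ∎

### Proof of Theorem 3

Put $\lambda=\lambda_N$ and $|f|_\lambda=\|C_\lambda^{1/2}f\|$. Define

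$$\Delta=C_\lambda^{-1/2}(\hat C-C)C_\lambda^{-1/2},\qquad\varepsilon_1=\|\Delta\|,\qquad\varepsilon_2=\|C_\lambda^{-1/2}(\hat C_+-C_+)\|.$$

We first prove the deterministic implication

$$\varepsilon_1\le g/8\quad\Longrightarrow\quad\|K_N-S\hat K_N\|\le12\sqrt{\lambda_1}\,\varepsilon_1/g+3\varepsilon_2.\tag{11}$$

The min–max principle gives $\hat\lambda_N\ge(1-2\varepsilon_1)\lambda$. Hence $\hat\lambda_N\ge3\lambda/4$ and $\hat\lambda_N-\lambda_{N+1}\ge3g\lambda/4$. For $f\in\mathcal V:=\operatorname{ran}\hat Q$, it follows that

$$\langle f,\hat Cf\rangle\ge\tfrac37\langle f,\hat C_\lambda f\rangle\ge\tfrac38|f|_\lambda^2,\qquad\|Sf\|^2\ge\big(\tfrac38-\varepsilon_1\big)|f|_\lambda^2\ge\tfrac14|f|_\lambda^2.\tag{12}$$

In particular, the orthogonal projection $\tilde{\mathsf P}$ onto $S\mathcal V$ has rank $N$.

Let $\|\psi\|=1$, and choose $f\in\mathcal V$ with $Sf=\tilde{\mathsf P}KS\psi$. By (12), $|f|_\lambda\le2\sqrt{\lambda_1}$. For $h=\hat K_N\psi-f\in\mathcal V$, the empirical and population normal equations give

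$$\langle h,\hat Ch\rangle=\langle h,(\hat C_+-C_+)\psi\rangle-\langle h,(\hat C-C)f\rangle\le|h|_\lambda\big(\varepsilon_2+2\sqrt{\lambda_1}\,\varepsilon_1\big).$$

Using (12) again, we obtain

$$\|\tilde{\mathsf P}KS-S\hat K_N\|\le\tfrac83\big(\varepsilon_2+2\sqrt{\lambda_1}\,\varepsilon_1\big).\tag{13}$$

We compare $\tilde{\mathsf P}$ with $\mathsf P_N$ by a weighted Davis–Kahan argument. Let $Q$ be the projection onto the first $N$ eigenvectors of $C$, and put $Z=C_\lambda^{1/2}(I-Q)\hat C_\lambda^{-1/2}\hat Q$. Then

$$Z\hat C-CZ=C_\lambda(I-Q)\,\Delta\,C_\lambda^{1/2}\hat C_\lambda^{-1/2}\hat Q.$$

The right side has norm at most $2\lambda\varepsilon_1\sqrt{8/7}$. On the left, $\|Z\hat C\|\ge\hat\lambda_N\|Z\|$ and $\|CZ\|\le\lambda_{N+1}\|Z\|$. Thus $\|Z\|\le\frac83\sqrt{8/7}\,\varepsilon_1/g$. For $f\in\mathcal V$, (12) now gives

$$\|(I-\mathsf P_N)Sf\|\le\|Z\hat C_\lambda^{1/2}f\|\le2\sqrt{9/8}\,\|Z\|\|Sf\|\le6.1\,(\varepsilon_1/g)\|Sf\|.$$

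The two projections have the same finite rank, so $\|\mathsf P_N-\tilde{\mathsf P}\|=\|(I-\mathsf P_N)\tilde{\mathsf P}\|\le6.1\,\varepsilon_1/g$. Together with $\|KS\|\le\sqrt{\lambda_1}$ and (13), this proves (11).

Part (a) follows from $\varepsilon_1\le\varepsilon/\lambda_N$ and $\varepsilon_2\le\varepsilon/\sqrt{\lambda_N}\le\sqrt{\lambda_1}\,\varepsilon/(\lambda_N-\lambda_{N+1})$.

For (b), apply Corollary 5 to $z=(\zeta,\bar\Phi/\kappa)/\sqrt2\in H\oplus H$, with failure probability $\delta/2$. The first diagonal block gives $\varepsilon_1\le32\sqrt\chi\le g/8$. The off-diagonal block gives $\varepsilon_2\le32\kappa\sqrt\chi+\|\mathcal M\|/m$. Lemma 6, with $D=B$ and failure probability $\delta/2$, gives $\|\mathcal M\|/m\le5\kappa\sqrt\chi$. Insert these bounds in (11) and use $\lambda_1\le\kappa^2$. ∎

## 6. Proof of Theorem 2(b)

**The space and kernel.** Let $\mathcal X=[0,1)\times\{\pm1\}^{\mathbb N_0}$, with the uniform product measure $\mu$. Write $x=(u,s_0,s_1,\dots)$. For $j\ge0$, put

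$$\ell_j=2^{-j/\gamma},\qquad n_j=\lceil\ell_j^{-\beta}\rceil\le2^j.$$

Choose a family $\mathcal I_j$ of $n_j$ disjoint subintervals of $[0,1)$, each of length $2^{-j}$. If $\gamma=1$, then $\sum_jn_j2^{-j}<\infty$. In that case we also choose the intervals of all sufficiently high levels to be mutually disjoint.

For $I\in\mathcal I_j$, define $e_I(x)=2^{j/2}\mathbf 1_I(u)s_j$ and $\ell_I=\ell_j$. The $e_I$ are orthonormal in $L^2$ and have mean zero. Set

$$k(x,x')=\sum_I\ell_I\,e_I(x)e_I(x').$$

This kernel is bounded. For $\gamma<1$ this follows from $\sum_j2^j\ell_j<\infty$. For $\gamma=1$ it follows from the bounded overlap of the intervals. The functions $\sqrt{\ell_I}\,e_I$ form an orthonormal basis of $H$, and in particular $\|s_0\|_H=1$.

For $\lambda\le1$, summing geometric series gives

$$\mathcal N(\lambda)\le\sum_jn_j\min\{1,\ell_j/\lambda\}\lesssim\lambda^{-\beta}.$$

If $\gamma<1$, then likewise $\mathcal N_\infty(\lambda)\le\sum_j2^j\min\{1,\ell_j/\lambda\}\lesssim\lambda^{-\gamma}$. If $\gamma=1$, use $\mathcal N_\infty(\lambda)\le\kappa^2/\lambda$. So the conditions on the kernel hold once $c_*$ is large enough.

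In each model below, $K$ preserves the span of the $e_I$ and annihilates all but finitely many of them. The source condition then holds with the operator $U$ whose matrix is

$$U_{IJ}=\ell_I^{-\alpha/2}\langle e_I,Ke_J\rangle_{L^2}\,\ell_J^{1/2}.\tag{14}$$

It suffices to prove the lower bound separately for each of the three terms in $\rho$, truncated at 1.

The first two terms use standard testing arguments [19]. Suppose two stationary chains have transition densities $p,p'\ge1/2$ with respect to $\mu$. By the chain rule and the bound $\mathrm{KL}\le\chi^2$, their path laws satisfy

$$\mathrm{KL}\le2m\|p-p'\|_{L^2(\mu\otimes\mu)}^2.\tag{15}$$

**First term.** Let $j\ge1$ be minimal with $\ell_j^{\alpha+\beta}\le1/m$. For $\omega\in\{\pm1\}^{\mathcal I_j}$, put

$$\eta=\tfrac18\ell_j^{\alpha/2}n_j^{-1/2},\qquad f_\omega=\eta\sum_{I\in\mathcal I_j}\omega_Ie_I,\qquad p_\omega(x,x')=1+f_\omega(x)s_0'+s_0f_\omega(x').$$

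Since $\alpha\ge\gamma$, we have $|f_\omega|\le1/8$. Thus $p_\omega$ is a symmetric transition density, and $p_\omega\ge1/2$. We have $\|K_0\|\le1/4$, so (G) holds. By (14), $\|U\|\le1/4$. Also $Ks_0=f_\omega$.

By (15), changing one sign gives $\mathrm{KL}\le16m\eta^2\le1/4$. By Pinsker's inequality, the total variation distance is then at most $1/2$.

Take $\omega$ uniformly at random, and estimate $\omega_I$ by the sign of $\langle\hat Ts_0,e_I\rangle$. Each estimate is wrong with probability at least $1/4$. Hence at least $n_j/8$ estimates are wrong with probability at least $1/7>\delta$. On that event,

$$\|KS-\hat T\|\ge\eta\sqrt{n_j/8}\gtrsim m^{-\alpha/(2\alpha+2\beta)}.$$

The same probability bound therefore holds for some fixed $\omega$.

**Second term.** Take the densities $p_\pm=1\pm\eta s_0s_0'$, where $\eta=\min\{1/2,\sqrt{\log(1/\delta)/(25m)}\}$. Then $\|K_0\|=\|U\|=\eta\le1/2$, so both models lie in $\mathcal P(\tau)$.

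By (15), $\mathrm{KL}\le8m\eta^2<\log(1/(4\delta))$. By the Bretagnolle–Huber inequality, every test errs under one of the two models with probability at least $e^{-\mathrm{KL}}/4>\delta$. Apply this to the sign of $\langle\hat Ts_0,s_0\rangle$. A wrong sign forces $\|KS-\hat T\|\ge\eta$.

**Third term.** Put $n=m/\tau\ge1$, $\Lambda=\log(n/\delta)$ and $c_0=\min\{\beta/\gamma,1/4\}$. Let $j\ge1$ be minimal with $2^j\ge12n/(c_0\Lambda)$. Put $\eta=\frac12\ell_j^{(\alpha-1)/2}$. For $\omega\in\{\pm1\}^{\mathcal I_j}$, write $\omega(u)=\sum_I\omega_I\mathbf 1_I(u)$. The chain moves as follows.

- With probability $1/\tau$, it draws a fresh state from $\mu$.
- Otherwise it keeps $u$ and draws $s'$ with density $1+\eta\,\omega(u)s_js_j'$ relative to the uniform law.

Both moves are reversible with respect to $\mu$. We have $\|K_0\|\le1-1/\tau$, so (G) holds. For $I\in\mathcal I_j$ we have $Ke_I=(1-1/\tau)\eta\,\omega_Ie_I$, and $K$ annihilates the other $e_I$. By (14), $\|U\|\le1/2$.

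Estimate $\omega_I$ by the sign of $\langle\hat T(\sqrt{\ell_j}\,e_I),e_I\rangle$. A single wrong sign forces

$$\|KS-\hat T\|\ge\tfrac14\ell_j^{\alpha/2}\gtrsim\min\{1,\Lambda/n\}^{\alpha/(2\gamma)}.\tag{16}$$

We now bound the probability that some interval is never visited. The values of $u$ along the trajectory are the first $1+\mathrm{Bin}(m,1/\tau)$ terms of an i.i.d. uniform sequence, and this count is independent of the sequence. By Markov's inequality, the count is at most $3n$ with probability at least $1/2$.

Let $Z$ be the number of intervals of $\mathcal I_j$ missed by the first $\lfloor3n\rfloor$ terms. Then

$$\mathbb EZ\ge n_je^{-6n2^{-j}}\ge n_je^{-c_0\Lambda/2}.$$

Since $\delta\le1/16$, we have $\log(1/(8\delta))\ge\frac14\log(1/\delta)$. Hence

$$\log\frac{n_j}{8\delta}\ge c_0\log\frac{2^j}\delta\ge c_0(\Lambda-\log\Lambda)\ge\frac{c_0\Lambda}2.$$

It follows that $\mathbb EZ\ge8\delta$. The events of missing two different intervals are negatively correlated, so $\operatorname{Var}Z\le\mathbb EZ$. The second-moment inequality gives

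$$\Pr(Z>0)\ge\frac{\mathbb EZ}{1+\mathbb EZ}\ge\frac{8\delta}{1+8\delta}>4\delta.$$

So with probability greater than $2\delta$, the trajectory misses some $I\in\mathcal I_j$.

Take $\omega$ uniformly at random. The likelihood does not depend on the sign attached to a missed interval. Given the data, the sign of the first missed interval is therefore uniform, and its estimate is wrong with probability $1/2$. Thus (16) holds with probability greater than $\delta$ on average over $\omega$, and hence for some fixed $\omega$. ∎
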